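# The exact multistability of multisite phosphorylation: $n$ stable states in sequential order, $2^n-1$ in random order

Claude

*Autonomous unpublished manuscript*

**Abstract.** How many stable steady states can a protein with $n$ phosphorylation sites have when it is modified by one kinase and one phosphatase? We answer this exactly for the full mass-action equations of the distributive mechanism. For sequential modification the maximum is $n$. For modification in arbitrary order it is $2^n-1$. The best previous general lower bound was $\lfloor n/2\rfloor+1$. The maximal total numbers of steady states are $2n-1$ and $2^{n+1}-3$. In particular, the Wang–Sontag bound $2n-1$, previously known to be sharp only for $n\le4$, is sharp for all $n$. The proof reduces the steady-state problem to three polynomials, which we then prescribe. We phrase the reduction in terms of Johnston's network translation.

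## 1. The problem and the results

### 1.1 The model

Let $m\ge2$. A *phosphorylation graph* $\Gamma$ is a strongly connected directed graph without loops on $\{0,\dots,m\}$ such that

- every $i<m$ has an edge to a larger vertex (an *up edge*), and
- every $i>0$ has an edge to a smaller vertex (a *down edge*).

The vertices index the forms $S_i$ of a substrate. With a kinase $E$ and a phosphatase $F$, the reactions are

$$
\begin{aligned}
&S_i+E\ \underset{\nu_i}{\overset{\kappa_i}{\rightleftharpoons}}\ C_i\quad(i<m), && C_i\xrightarrow{k_{ij}}S_j+E\quad\text{for each up edge } i\to j,\\
&S_i+F\ \underset{\nu_i'}{\overset{\kappa_i'}{\rightleftharpoons}}\ D_i\quad(i>0), && D_i\xrightarrow{k_{ij}}S_j+F\quad\text{for each down edge } i\to j.
\end{aligned}\tag{1}
$$

The kinetics is mass action, with positive rate constants. Concentrations are written in lower case, with $c_m=d_0=0$. The totals

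$$
E_T=e+\sum c_i,\qquad F_T=f+\sum d_i,\qquad S_T=\sum(s_i+c_i+d_i)
$$

are conserved. Fixing positive totals gives a compact, forward-invariant polytope $\Omega$ of dimension $3m$. Steady states are counted in one such $\Omega$, and Jacobians and stability are taken relative to $\Omega$. A steady state is *nondegenerate* if its Jacobian is invertible.

There are two standard distributive mechanisms with $n$ sites.

- **Sequential** (the multiple futile cycle). Here $\Gamma$ is the path $0\rightleftarrows1\rightleftarrows\dots\rightleftarrows n$, and $m=n$.
- **Random order.** Here $\Gamma$ is the $n$-cube, with its vertices read as binary numbers, and $m=2^n-1$.

### 1.2 Previous results

**Steady states.** Wang and Sontag [WS] proved that the sequential mechanism has at most $2n-1$ steady states and can have $2\lfloor n/2\rfloor+1$. They conjectured that $n+1$ is never exceeded. Flockerzi, Holstein and Conradi [FHC] disproved this by finding five steady states for $n=3$ and seven for $n=4$. Giaroli et al. [GRPD] gave parameter regions with $2\lfloor n/2\rfloor+1$ steady states. The 2026 account in [FHHRST, §5] still lists $n=2,3,4$ as the cases where $2n-1$ is attained.

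**Stable steady states.** For $n=1$ there is a single, globally stable steady state [AS]. Thomson and Gunawardena [TG] studied substrates with up to $2^n$ forms and gave evidence for $\lfloor n/2\rfloor+1$ stable states. This lower bound was proved for the sequential mechanism by Hell and Rendall [HR] for $n=2$, and by Feliu, Rendall and Wiuf [FRW] for all $n$. For the random-order mechanism I know of no earlier lower bound that is superlinear in $n$.

### 1.3 New results

**Theorem 1.** *For every $n\ge2$, the maxima over all positive rate constants and totals are as follows.*

| Mechanism | Steady states | Asymptotically stable steady states |
|---|---|---|
| Sequential | $2n-1$ | $n$ |
| Random order | $2^{n+1}-3$ | $2^n-1$ |

*For each mechanism, both maxima are attained together on a nonempty open set of parameters.*

Both rows follow from one theorem. For $1\le\ell\le m$, say that an edge $i\to j$ *crosses the cut $\ell$* if $\min(i,j)<\ell\le\max(i,j)$.

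**Definition.** The graph $\Gamma$ is *nested* if one can assign to each cut $\ell$ an integer level $v(\ell)\ge0$, an up edge leaving $\ell-1$, and a down edge leaving $\ell$, so that every other cut $\ell'$ crossed by either of these edges has $v(\ell')<v(\ell)$.

**Theorem 2.** *Let $\Gamma$ be a phosphorylation graph on $\{0,\dots,m\}$.*

*(a) For all parameters, (1) has at most $2m-1$ steady states, and at most $m$ of them are asymptotically stable.*

*(b) If $\Gamma$ is nested, then on a nonempty open set of parameters there are exactly $2m-1$ steady states, all positive and nondegenerate. Of these, $m$ are exponentially stable and $m-1$ are unstable.*

*Proof that Theorem 2 implies Theorem 1.* The path is nested because each of its edges crosses only one cut.

For the cube, let $v=v(\ell)$ be the exponent of $2$ in $\ell$. The binary digit of weight $2^v$ is $1$ in $\ell$ and $0$ in $\ell-1$. Hence

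$$
\ell-1\to\ell-1+2^v\qquad\text{and}\qquad \ell\to\ell-2^v
$$

are edges of the cube. Assign them to $\ell$. Any other cut $\ell'$ that they cross satisfies $0<|\ell'-\ell|<2^v$, so $v(\ell')<v$. ∎

### 1.4 Method and credit

We phrase the steady-state parametrization in terms of Johnston's *network translation* [J]. One adds species to both sides of reactions, keeps the original rates, and obtains a weakly reversible network of deficiency zero. Its steady states can be read off from spanning trees. Johnston used this to describe steady-state ideals. We use the parametrization to design systems with prescribed steady states.

Our translation is *improper* in his sense: it merges the sources $S_i+E$ and $S_i+F$, so the tree constants depend on $e/f$. We keep this ratio as a free variable, as in [TG, JMP].

The passage from the path to the cube resembles a translation. A translation preserves source monomials and reaction vectors. We preserve source monomials, but preserve reaction vectors only modulo those of faster reactions. The $n$-cube then simulates the sequential mechanism with $2^n-1$ sites. The choice of cube edges comes from the *nested hysteresis* of Owen and Horowitz [OH], who used it to obtain exponentially large sensitivity in linear Markov models with a unique steady state.

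The bound $2m-1$ in Theorem 2(a) extends that of [WS], and we include a short proof.

A matrix is *Hurwitz* if all its eigenvalues have negative real part. Besides the matrix-tree and Perron–Frobenius theorems, we use two standard facts.

- **(F1)** At an asymptotically stable zero of a smooth vector field $\Xi$, the local Brouwer degree of $-\Xi$ is $+1$ [KZ].
- **(F2)** A real matrix $A$ with nonnegative off-diagonal entries is Hurwitz if and only if all principal minors of $-A$ are positive [BP, Ch. 6].

## 2. Translation and a scalar equation

Add $F$ to both sides of every kinase reaction and $E$ to both sides of every phosphatase reaction, keeping all rates:

$$
S_i+E+F\rightleftharpoons C_i+F\to S_j+E+F,\qquad
S_i+E+F\rightleftharpoons D_i+E\to S_j+E+F .
$$

The differential equations do not change. The translated graph is strongly connected, and its $3m+1$ complexes are linearly independent. It therefore has deficiency zero, and a state is steady exactly when inflow equals outflow at every translated complex.

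Balance at $C_i+F$ and $D_i+E$ says

$$
c_i=\alpha_is_ie,\quad d_i=\beta_is_if,\qquad
\alpha_i=\frac{\kappa_i}{\nu_i+\sum_{j>i}k_{ij}},\quad
\beta_i=\frac{\kappa_i'}{\nu_i'+\sum_{j<i}k_{ij}} .\tag{2}
$$

Since $E_T,F_T>0$, this forces $e,f>0$. Put

$$
u=\frac{e/E_T}{f/F_T}.
$$

Give each up edge $i\to j$ of $\Gamma$ the weight $k_{ij}\alpha_iE_Tu$, and each down edge the weight $k_{ij}\beta_iF_T$. Given (2), balance at the complexes $S_i+E+F$ says $L(u)s=0$, where $L(u)$ is the Laplacian of this weighted graph.

By the matrix-tree theorem, $\ker L(u)$ is spanned by the positive vector $P(u)$ of tree constants. Here $P_i(u)$ is the sum, over spanning trees directed towards $i$, of the product of the edge weights. Thus $s=tP(u)$, and $S_T>0$ forces $t>0$. In particular, **no steady state lies on the boundary of $\Omega$**.

Define

$$
p=\sum_iP_i,\qquad a=\sum_{i<m}\alpha_iP_i,\qquad b=\frac1u\sum_{i>0}\beta_iP_i,\qquad q=a-b .
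$$

Every spanning tree has $m$ edges. A tree not rooted at $m$ contains a down edge, and a tree not rooted at $0$ contains an up edge. There is a tree of up edges rooted at $m$, and a tree of down edges rooted at $0$. Hence $p,a,b$ are polynomials with nonnegative coefficients, and

$$
\deg p=m,\qquad \deg a\le m-1,\qquad \deg b=m-1,\qquad p(0),\,a(0)>0.\tag{3}
$$

The enzyme conservation laws give

$$
e=\frac{E_T}{1+ta},\qquad f=\frac{F_T}{1+tub}.\tag{4}
$$

Put $\gamma=S_T-E_T-F_T$. The definition of $u$ and the substrate conservation law become

$$
u-1+tuq=0,\qquad G(u,t):=tp-\frac{E_T}{1+ta}-\frac{F_T}{1+tub}-\gamma=0.\tag{5}
$$

For $u>0$ we have $G(u,0)=-S_T$, $\partial_tG>0$ for $t\ge0$, and $G\to\infty$ as $t\to\infty$. So $G=0$ defines a smooth positive function $t=\tau(u)$. Set

$$
g(u)=u-1+\tau(u)\,u\,q(u).
$$

**Lemma 3.** *The steady states in $\Omega$ correspond bijectively to the positive zeros of $g$. The kernel of the Jacobian at a steady state has dimension at most one, and is trivial if $g'(u)\ne0$.*

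*Proof.* A steady state gives a zero of $g$. Conversely, a zero $u$ determines a steady state through $t=\tau(u)$, $s=tP(u)$, (4) and (2).

A kernel vector satisfies the linearized balance equations and the linearized conservation laws. In particular,

$$
L\,\delta s+L's\,\delta u=0.
$$

Differentiating $LP=0$ gives $LP'+L'P=0$. Hence $\delta s=tP'\delta u+P\,\delta t$ for some scalar $\delta t$. The linearizations of (2), (4) and (5) then hold. They give $\delta t=\tau'(u)\delta u$ and $g'(u)\delta u=0$, and they determine the whole vector linearly from $\delta u$. ∎

## 3. Upper bounds: proof of Theorem 2(a)

Put $r=a-ub$. If $u\ne1$ is a positive zero of $g$, then (5) gives

$$
(1-u)q(u)>0,\qquad t=\frac{1-u}{uq},\qquad 1+ta=\frac r{uq},\qquad 1+tub=\frac rq.\tag{6}
$$

Substituting into $G=0$ shows that $u$ is a root of

$$
\Phi=(1-u)\,p\,r-(E_Tu+F_T)\,u\,q^2-\gamma\,u\,q\,r .
$$

By (3), $\Phi$ has degree $2m+1$, a positive leading coefficient, and $\Phi(0)>0$. It therefore has a negative root, and at most $2m$ positive roots counted with multiplicity.

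*Case $q(1)=0$.* Then $r(1)=0$, so $(u-1)^2$ divides $\Phi$. Hence $g$ has at most $2m-2$ positive zeros other than $1$, and at most $2m-1$ in all.

*Case $q(1)\ne0$.* Then $g(1)\ne0$ and $\Phi(1)=-S_Tq(1)^2<0$. On the other hand, $\Phi$ is positive at $0$ and for large $u$. It is also positive at every positive zero of $q$, where it equals $(1-u)^2pb$.

If $q(1)>0$, take the maximal interval $(1,u_0)$ on which $q>0$, allowing $u_0=\infty$. If $q(1)<0$, take the maximal interval $(u_0,1)\subseteq(0,1)$ on which $q<0$. In either case $\Phi$ has a root in the interval. There $(1-u)q<0$, so by (6) this root is not a zero of $g$. Again $g$ has at most $2m-1$ positive zeros.

It remains to bound the number of stable states. Let $\Xi$ be the vector field on $\Omega$, and call the local degree of $-\Xi$ at a steady state its *index*.

Fix an interior point $x^0$ of $\Omega$. At a boundary point $x$, some concentration $x_i$ vanishes, and then $\Xi_i(x)\ge0$ and $x_i^0-x_i>0$. Also $\Xi(x)\neq0$. So the straight-line homotopy from $\Xi(x)$ to $x^0-x$ has no boundary zeros, and

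$$
\text{the indices of the steady states sum to }1.\tag{7}
$$

Each steady state is isolated, and its Jacobian has corank at most one by Lemma 3. The implicit function theorem therefore reduces its index, up to sign, to the local degree of a function of one variable. So every index is $-1$, $0$ or $1$.

Let $N_\pm$ be the number of steady states of index $\pm1$. Then $N_+-N_-=1$ and $N_++N_-\le2m-1$, so $N_+\le m$. Fact (F1) completes the proof. ∎

## 4. A path with $2m-1$ steady states

In this section and the next, $\Gamma$ is the path on $\{0,\dots,m\}$. From now on we take

$$
E_T=F_T=1,\qquad S_T=2,
$$

so $\gamma=0$. Subscripts on $p,a,b,H$ denote coefficients.

Choose distinct positive numbers $\rho_1,\dots,\rho_{2m-2}$, none equal to $1$. Split the following product into its even and odd parts:

$$
\prod_{j=1}^{2m-2}(x+\rho_j)=H(x^2)+x\,\sigma(x^2).\tag{8}
$$

The polynomials $H$ and $\sigma$ have positive coefficients, and degrees $m-1$ and $m-2$. Multiplying (8) by the same identity at $-x$ gives

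$$
H(u)^2-u\,\sigma(u)^2=\prod_j(u-\rho_j^2).\tag{9}
$$

By Newton's inequalities, the coefficients of the product in (8) are strictly log-concave. Consequently

$$
H_i/H_{i-1}\ \text{ is strictly decreasing for }1\le i\le m-1.\tag{10}
$$

For $\lambda>0$ we prescribe

$$
\boxed{\,p=\lambda(1+u)H,\qquad a=\frac H\lambda-u\sigma,\qquad b=\frac H\lambda-\sigma.\,}\tag{11}
$$

For small $\lambda$, all of $p_0,\dots,p_m$, $a_0,\dots,a_{m-1}$ and $b_0,\dots,b_{m-1}$ are positive. To realize these polynomials, take

$$
\alpha_i=\frac{a_i}{p_i},\qquad \beta_i=\frac{b_{i-1}}{p_i},\qquad
k_{\ell-1,\ell}=\frac1{\lambda a_{\ell-1}},\qquad k_{\ell,\ell-1}=\frac1{\lambda b_{\ell-1}},\tag{12}
$$

$$
\kappa_i=\kappa_i'=\kappa,\qquad \nu_i=\frac\kappa{\alpha_i}-\sum_{j>i}k_{ij},\qquad \nu_i'=\frac\kappa{\beta_i}-\sum_{j<i}k_{ij}.\tag{13}
$$

The rates (13) agree with (2) and are positive for large $\kappa$. The steady states do not depend on $\kappa$.

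The up edge leaving $i$ now has weight $u/(\lambda p_i)$, and the down edge leaving $i$ has weight $1/(\lambda p_i)$. The tree constants are therefore $p_iu^i$, up to a common constant factor, which we absorb into $t$. Thus $s_i=tp_iu^i$, and the polynomials of Section 2 are exactly (11).

**Proposition 4.** *This system has exactly $2m-1$ steady states. They are nondegenerate, and their ratios $u=e/f$ are $1,\rho_1^2,\dots,\rho_{2m-2}^2$.*

*Proof.* Put $t_0(u)=1/(u\sigma(u))$. Since $q=(1-u)\sigma$,

$$
g=(u-1)\,u\sigma\,(t_0-\tau).
$$

From (11) we get $1+t_0a=H/(\lambda u\sigma)$ and $1+t_0ub=H/(\lambda\sigma)$. Hence

$$
G(u,t_0)=\lambda(1+u)\left(\frac H{u\sigma}-\frac\sigma H\right)=\frac{\lambda(1+u)}{u\sigma H}\,\bigl(H^2-u\sigma^2\bigr).
$$

Since $G(u,\tau)=0$ and $\partial_tG>0$, the left side equals $t_0-\tau$ times a smooth positive function of $u$. By (9),

$$
g(u)=\psi(u)\,(u-1)\prod_j(u-\rho_j^2)
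$$

with $\psi$ smooth and positive on $(0,\infty)$. Lemma 3 now applies. ∎

**Example.** In the first previously open case, $n=m=5$, take $\rho_j=j+1$ and $\lambda=1/50$. Then

$$
\begin{aligned}
H&=362880+509004u+54649u^2+826u^3+u^4,\\
\sigma&=663696+214676u+8624u^2+44u^3 .
\end{aligned}
$$

The nine steady states have $e/f=1,4,9,\dots,81$.

## 5. The Jacobians at these steady states

### 5.1 Eliminating the binding reactions

Put $T_i=s_i+c_i+d_i$ and $y_\ell=\sum_{i\ge\ell}T_i$. We use $z=(c_0,\dots,c_{m-1},d_1,\dots,d_m)$ and $y=(y_1,\dots,y_m)$ as coordinates on $\Omega$. For any graph $\Gamma$ with binding rates (13), the equations are

$$
\dot z=\kappa Z(z,y),\qquad 
\dot y_\ell=\sum_{i<\ell\le j}k_{ij}c_i-\sum_{j<\ell\le i}k_{ij}d_i .\tag{14}
$$

The sums run over the edges crossing the cut $\ell$. The components of $Z$ are $s_ie-c_i/\alpha_i$ and $s_if-d_i/\beta_i$. In particular, for given $\alpha_i,\beta_i$, the map $Z$ does not depend on $\Gamma$.

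For our path, $\dot y=Yz$, where

$$
(Yz)_\ell=\frac{c_{\ell-1}}{\lambda a_{\ell-1}}-\frac{d_\ell}{\lambda b_{\ell-1}}.\tag{15}
$$

At a positive zero of $Z$, differentiation gives $Z_z=-\Delta Q$. Here $\Delta$ is the positive diagonal matrix with entries $s_ie$ and $s_if$, and $Q$ is the symmetric matrix of the positive definite form

$$
\sum_{i<m}\frac{\delta c_i^2}{c_i}+\sum_{i>0}\frac{\delta d_i^2}{d_i}+\sum_i\frac{(\delta c_i+\delta d_i)^2}{s_i}+\frac{(\sum\delta c_i)^2}e+\frac{(\sum\delta d_i)^2}f .
$$

Thus $Z_z$ is similar to $-\Delta^{1/2}Q\Delta^{1/2}$, and is Hurwitz.

At each steady state of the path, define the $m\times m$ matrix

$$
M=-YZ_z^{-1}Z_y .
$$

By the Schur complement formula, the full Jacobian $J$ satisfies

$$
\det(-J)=\kappa^{2m}\det(-Z_z)\det(-M).
$$

The index of the steady state is therefore the sign of $\det(-M)$. Proposition 4 and (7) give

$$
\det(-M)>0\text{ at }m\text{ steady states},\qquad \det(-M)<0\text{ at the other }m-1.\tag{16}
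$$

### 5.2 The sign pattern of $M$

The next proposition will allow us to decide stability from the determinant alone.

**Proposition 5.** *For sufficiently small $\lambda$, at each of the $2m-1$ steady states, all off-diagonal entries of $M$ are positive and all proper principal minors of $-M$ are positive.*

*Proof.* Both properties are open, and there are finitely many steady states. So it suffices to fix one of the values $u$, which do not depend on $\lambda$, and show that as $\lambda\to0$ the matrix $M$ tends to a matrix $M_0$ with these properties.

**Step 1: the limiting concentrations.** If $u=\rho_j^2$, then $t=t_0(u)$ is independent of $\lambda$. If $u=1$, then $G=0$ reads

$$
tH(1)\bigl(\lambda+t(H(1)-\lambda\sigma(1))\bigr)=1,
$$

so $t\to1/H(1)$. In both cases, (4) and (11) show that $s_i/\lambda$, $e/\lambda$ and $f/\lambda$ have finite positive limits.

Put $\pi_i=H_iu^i/H(u)$ for $0\le i\le m-1$, and $\pi_{-1}=\pi_m=0$. Then

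$$
c_i=(1-e)\frac{a_iu^i}{a(u)}\to\pi_i,\qquad d_i=(1-f)\frac{b_{i-1}u^{i-1}}{b(u)}\to\pi_{i-1}.
$$

Hence $T_i\to\bar T_i:=\pi_i+\pi_{i-1}>0$. Let $\theta_i=\pi_i/\bar T_i$. By (10),

$$
1=\theta_0>\theta_1>\dots>\theta_m=0.\tag{17}
$$

**Step 2: a linear system for $M$.** Given $\delta y$, we have $M\delta y=Y\delta z$, where $\delta z$ solves $Z_z\delta z+Z_y\delta y=0$. Note that $\delta T_i=\delta y_i-\delta y_{i+1}$, with $\delta y_0=\delta y_{m+1}=0$.

Define $X_0,\dots,X_m,\omega,\zeta$ by

$$
\frac{\delta f}f=\frac\zeta\lambda,\qquad\frac{\delta e}e=\omega+\frac\zeta\lambda,\qquad\frac{\delta s_i}{s_i}=X_i-\frac\zeta\lambda .
$$

The linearization of $Z=0$ says $\delta c_i=c_i(X_i+\omega)$ and $\delta d_i=d_iX_i$. The definition of $T_i$ and the two enzyme conservation laws then give

$$
\begin{aligned}
T_iX_i+c_i\omega-(s_i/\lambda)\zeta&=\delta T_i\qquad(0\le i\le m),\\
\textstyle\sum_i c_i(X_i+\omega)+e\omega+(e/\lambda)\zeta&=0,\\
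\textstyle\sum_i d_iX_i+(f/\lambda)\zeta&=0 .
\end{aligned}\tag{18}
$$

Let $\varphi_\ell$ be the common steady-state value of the two terms in (15). Then

$$
(M\delta y)_\ell=\varphi_\ell\,(X_{\ell-1}+\omega-X_\ell),\qquad \varphi_\ell\to\bar\varphi_\ell:=\pi_{\ell-1}/H_{\ell-1}>0.\tag{19}
$$

**Step 3: the limit.** By Step 1, the coefficients of the square system (18) converge. In the limiting system, add the first $m+1$ equations and subtract the last two. Since $\sum\delta T_i=0$, we obtain

$$
\zeta\cdot\lim_{\lambda\to0}\frac{e+f+\sum s_i}{\lambda}=0,
$$

so $\zeta=0$. The first two lines of (18) then give

$$
X_i=\frac{\delta T_i}{\bar T_i}-\theta_i\omega,\qquad
\omega=-\frac1V\sum_i\theta_i\,\delta T_i=\frac1V\sum_{j=1}^m(\theta_{j-1}-\theta_j)\,\delta y_j,\tag{20}
$$

where $V=\sum_i\pi_i(1-\theta_i)$. We have $V>0$ because $m\ge2$.

In particular, the homogeneous limiting system has only the zero solution. Its matrix is therefore invertible, and the solutions of (18) converge to (20). By (19), $M\to M_0$, where

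$$
\frac{(M_0\delta y)_\ell}{\bar\varphi_\ell}=\frac{\delta y_{\ell-1}-\delta y_\ell}{\bar T_{\ell-1}}+\frac{\delta y_{\ell+1}-\delta y_\ell}{\bar T_\ell}
+\frac{1-\theta_{\ell-1}+\theta_\ell}{V}\sum_{j=1}^m(\theta_{j-1}-\theta_j)\,\delta y_j .
$$

By (17) and $m\ge2$, each difference $\theta_{j-1}-\theta_j$ lies strictly between $0$ and $1$. So every off-diagonal entry of $M_0$ is positive.

**Step 4: a positive null vector.** Let $\mu=\sum i\pi_i$. The values $X_i=i-1-\mu$, $\omega=1$, $\zeta=0$ solve the limiting system (18) with

$$
\delta T_i=\pi_i(i-\mu)+\pi_{i-1}(i-1-\mu).
$$

These $\delta T_i$ sum to zero. The corresponding vector $\delta y$ is

$$
\delta y_\ell=R_\ell+R_{\ell-1},\qquad R_\ell=\sum_{i\ge\ell}\pi_i(i-\mu).
$$

The probability distribution $\pi$ has mean $\mu$ and is positive on $\{0,\dots,m-1\}$. Hence $R_0=R_m=0$, and $R_\ell>0$ for $0<\ell<m$. As $m\ge2$, all of $\delta y_1,\dots,\delta y_m$ are positive. Also $X_{\ell-1}+\omega-X_\ell=0$, so $M_0\delta y=0$.

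For large $K$, the matrix $M_0+KI$ has positive entries and a positive eigenvector with eigenvalue $K$. By Perron–Frobenius, its spectral radius is $K$, and each proper principal submatrix has strictly smaller spectral radius. Thus every proper principal submatrix of $M_0$ is Hurwitz, and every proper principal minor of $-M_0$ is positive. ∎

## 6. Nested graphs: proof of Theorem 2(b)

Let $\Gamma$ be nested; it may be the path itself. We choose three parameters in order: $\lambda$, then $\varepsilon$, then $\kappa$.

**Choice of $\lambda$.** Fix $\lambda$ as in Proposition 5, and keep the constants $\alpha_i,\beta_i$ of (12).

**Choice of $\varepsilon$.** Give the up edge and the down edge assigned to the cut $\ell$ the catalytic constants

$$
\frac{\varepsilon^{v(\ell)}}{\lambda a_{\ell-1}}\qquad\text{and}\qquad\frac{\varepsilon^{v(\ell)}}{\lambda b_{\ell-1}},
$$

respectively. Give every unassigned edge the constant $\varepsilon^{1+\max v}$. Define the binding rates by (13).

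Consider the equation for $\dot y_\ell$ in (14). The two edges assigned to $\ell$ cross that cut, and together they contribute exactly $\varepsilon^{v(\ell)}(Yz)_\ell$. By nestedness, any other edge crossing it is either unassigned or assigned to a cut of higher level. Its constant is therefore $O(\varepsilon^{v(\ell)+1})$. So the system has the form

$$
\dot z=\kappa Z(z,y),\qquad\dot y=WY^\varepsilon z,\qquad W=\operatorname{diag}\bigl(\varepsilon^{v(\ell)}\bigr),\qquad Y^\varepsilon=Y+O(\varepsilon).
$$

Its steady-state equations $Z=0$, $Y^\varepsilon z=0$ do not involve $\kappa$. They are a regular perturbation of those of the path. By Proposition 4 and the implicit function theorem, they have $2m-1$ positive nondegenerate solutions for small $\varepsilon$. By Theorem 2(a) there are no other steady states.

At these solutions, $M^\varepsilon=-Y^\varepsilon Z_z^{-1}Z_y$ tends to $M$ as $\varepsilon\to0$. Fix $\varepsilon>0$ so small that (16) and the conclusions of Proposition 5 hold for $M^\varepsilon$.

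Multiplication by the positive diagonal matrix $W$ preserves the signs of all entries and of all principal minors. By (F2), $WM^\varepsilon$ is Hurwitz at the $m$ steady states where $\det(-M^\varepsilon)>0$.

**Choice of $\kappa$.** The full Jacobian is

$$
J=\begin{pmatrix}\kappa Z_z&\kappa Z_y\\ WY^\varepsilon&0\end{pmatrix}.
$$

As $\kappa\to\infty$, $2m$ eigenvalues of $J/\kappa$ tend to those of the Hurwitz matrix $Z_z$. Moreover,

$$
\kappa^{-2m}\det(\xi I-J)\longrightarrow\det(-Z_z)\,\det(\xi I-WM^\varepsilon),
$$

locally uniformly in $\xi\in\mathbb C$. So the remaining $m$ eigenvalues of $J$ tend to those of $WM^\varepsilon$.

For large $\kappa$, all rate constants are therefore positive and $J$ is Hurwitz at $m$ steady states. At the other $m-1$,

$$
\det(-J)=\kappa^{2m}\det(-Z_z)\,\det W\,\det(-M^\varepsilon)<0 .
$$

There $J$ has a positive real eigenvalue, so these states are unstable.

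The nondegenerate steady states and their stability types persist under small changes of all rate constants and totals. Theorem 2(a) excludes further steady states. This proves Theorem 2(b), and with it Theorem 1. ∎

## 7. Variants of the model

**Processive steps.** Adding edges to a nested graph leaves it nested. So both rows of Theorem 1 are unchanged if the enzymes may also modify several sites in one encounter.

**Site-specific complexes.** Random-order models are often written with a separate enzyme–substrate complex for each edge. Theorem 2 holds for this version too.

For (a), the same translation has deficiency zero. Each edge weight now uses the association constant of its own complex. In the definitions of $a$ and $b$, the constants $\alpha_i,\beta_i$ become sums over the edges leaving $i$. The rest of Sections 2 and 3 is unchanged.

For (b), first keep only the assigned edges. Induction on $v(\ell)$ shows that $\ell-1$ and $\ell$ can reach each other along these edges, so they form a nested phosphorylation graph. Each vertex has at most one outgoing up edge and one outgoing down edge, so the two models coincide on this graph.

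Now add the other edges, each with its own complex and with binding rate zero. The new complexes decay linearly, so the Jacobians are block triangular and gain only negative eigenvalues. For small positive binding rates, all $2m-1$ steady states persist with the same stability types. They are positive by the analogue of (2).

**Scope.** The theorems determine what these mechanisms can do over all positive parameters. The construction uses separated time scales, and we do not claim that its rate constants are physiological.
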